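\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}\newcommand{\F}{\mathbb{F}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\m}{\mathfrak{m}}\newcommand{\fb}{\mathfrak{b}}
\newcommand{\wh}{\widehat}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
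\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Positive log discrepancies and klt type]{Singularities with positive log discrepancies which are not of klt type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study log discrepancies of normal varieties which are not $\Q$-Gorenstein, in the sense of de Fernex--Hacon and Boucksom--de Fernex--Favre. In every dimension at least three, we construct an isolated singularity which is not of klt type although every prime divisor over it has positive log discrepancy. Consequently, the usual description of multiplier ideals by divisorial valuations fails for normal varieties. We also give a four-dimensional example with rational singularities.
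\end{abstract}

\maketitle

\section{Introduction}

Log discrepancies and multiplier ideals were extended to arbitrary normal complex varieties by de Fernex and Hacon \cite{dFH09}. The resulting log discrepancy function is the basis of the volume of an isolated singularity \cite{BdFF12}, and its non-negativity implies the existence of a small log canonical modification \cite{Has20}. Its global counterpart is the potential discrepancy of Choi and Park \cite{CP16}, which is used in the anticanonical minimal model program (see \cite{CJKL26}).

In this paper, we decide whether the positivity of this function characterizes singularities of klt type, as it does for $\Q$-Gorenstein varieties. We first recall the definitions.

\begin{definition}[cf.~\cite{dFH09}, \cite{BdFF12}]\label{def:intro}
Let $X$ be a normal affine variety over $\C$. A \emph{boundary} on $X$ is an effective $\Q$-divisor $\Delta$ such that $K_X+\Delta$ is $\Q$-Cartier.
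\begin{enumerate}
\item The \emph{log discrepancy} of a quasi-monomial valuation $v$ centered on $X$ is
\[
A_X(v):=\sup\{A_{X,\Delta}(v)\mid \text{$\Delta$ is a boundary on $X$}\}.
\]
For a prime divisor $E$ over $X$, we write $A_X(E):=A_X(\ord_E)$.
\item We say that $X$ is \emph{of klt type} (resp.~\emph{of lc type}) if $(X,\Delta)$ is klt (resp.~lc) for some boundary $\Delta$.
\item The \emph{multiplier ideal} $\cJ(X)$ is the largest of the ideals $\cJ(X,\Delta)$.
\end{enumerate}
\end{definition}

\noindent
By \cite[Section~5]{dFH09}, the ideal in (3) exists, and (1) and (3) agree with the original definitions in terms of the sheaves $\cO_X(-kK_X)$. In view of the $\Q$-Gorenstein case, one expects the formula
\begin{equation}\label{eq:val}
\cJ(X)=\{f\in\cO_X\mid \ord_E(f)+A_X(E)>0\text{ for every prime divisor $E$ over $X$}\}.
\end{equation}
Boucksom, de Fernex, Favre and Urbinati \cite{BdFFU15} proved \eqref{eq:val} for numerically $\Q$-Gorenstein varieties, and in particular for surfaces. For general $X$, they proved a version in which the inequalities have to hold with a uniform margin. To our knowledge, it has remained open whether the margin can be removed, even for $f=1$. In that case the question reads: \emph{is $X$ of klt type as soon as $A_X(E)>0$ for every $E$?}

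Two related implications are known to fail. Zhang \cite{Zha14} showed that non-negativity of $A_X$ does not imply that $X$ is of lc type. Urbinati \cite{Urb12} showed that canonical singularities in the sense of \cite{dFH09}, which are defined by a different and larger discrepancy, need not be of klt type.

Our first main result answers the question negatively in every dimension at least three. It also shows that valuations of rational rank up to $\dim X-2$ do not suffice.

\begin{theoremA}[Theorem~\ref{thm:main}]\label{intro:main}
For every $d\geq3$, there exists a $d$-dimensional normal affine variety $X$ with a unique singular point $x$ such that the following hold.
\begin{enumerate}
\item $A_X(v)>0$ for every quasi-monomial valuation $v$ of rational rank at most $d-2$. In particular, $A_X(E)>0$ for every prime divisor $E$ over $X$.
\item $\inf_E A_X(E)=0$, and $A_X(v_0)=0$ for some quasi-monomial valuation $v_0$.
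\item $X$ is of lc type, but not of klt type.
\item $X$ is not Cohen--Macaulay, and the link of $x$ has fundamental group $\Z$.
\end{enumerate}
\end{theoremA}

\begin{corollaryA}[Corollary~\ref{cor:mult}]\label{intro:mult}
Formula \eqref{eq:val} fails in every dimension $d\geq3$.
\end{corollaryA}

\noindent
The singularities in Theorem~\ref{intro:main} have small resolutions and are explicit.

\begin{example}[Example~\ref{ex:three}]
For $d=3$, we may take the contraction of a certain cycle of four smooth rational curves in a smooth threefold, each with normal bundle $\cO(-2)\oplus\cO(-3)$.
\end{example}

\noindent
Our second main result shows that the answer remains negative for rational singularities.

\begin{theoremA}[Theorem~\ref{thm:rational}]\label{intro:rational}
There exists a four-dimensional affine variety $X'$ with rational singularities which is not of klt type and satisfies $A_{X'}(E)>0$ for every prime divisor $E$ over $X'$.
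\end{theoremA}

The examples come from an infinite chain of rational curves in a toric manifold, which we divide by an automorphism of infinite order. This is the method by which cusp singularities are constructed \cite{Hir73}, \cite{Tsu83} (see also \cite{Ish17}), except that our fans have no compact divisors. The automorphism preserves the plane spanned by the eigenvectors for its largest and smallest eigenvalues. Using Poincar\'e series, we show that the log discrepancy can vanish only on valuations lying over this plane, and we choose the automorphism so that the plane contains no non-zero lattice point.

It is known that the log canonical threshold of a graded sequence of ideals is computed by a quasi-monomial valuation \cite{Xu20}, but not always by a divisorial one \cite{JM12}. Our examples show that the latter phenomenon occurs for the base ideals of the anticanonical divisor, at the critical value $1$.

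\section{Preliminary}

\subsection{Notation}
We use the following conventions.
\begin{enumerate}
\item All varieties are defined over $\C$. For singularities of pairs, we follow \cite{KM98}.
\item Valuations are non-trivial, real valued, and trivial on $\C$. For quasi-monomial valuations and their log discrepancies, we refer to \cite{JM12}. The \emph{rational rank} of a valuation is the dimension of the $\Q$-vector space spanned by its values.
\item For a line bundle $L$ on a variety $Y$, the \emph{base ideal} of $L$ is the image of $H^0(Y,L)\otimes L^{-1}\to\cO_Y$.
\item We denote by $\C\langle y\rangle$ the henselization of $\C[y]=\C[y_1,\ldots,y_e]$ at the origin.
\end{enumerate}

\subsection{Small resolutions}

\begin{lemma}\label{lem:formula}
Let $X$ be a normal affine variety, and let $\pi\colon Y\to X$ be a small projective birational morphism with $Y$ smooth. Let $\fb_k$ be the base ideal of $\cO_Y(-kK_Y)$. Then
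\[
A_X(v)=A_Y(v)-\inf_{k\geq1}\frac{v(\fb_k)}{k}
\]
for every quasi-monomial valuation $v$ centered on $X$.
\end{lemma}

\begin{proof}
For $G\in|-kK_Y|$, the divisor $\Delta:=\pi_*G/k$ is a boundary, and $\pi^*(K_X+\Delta)=K_Y+G/k$ because $\pi$ is small. Thus $A_{X,\Delta}(v)=A_Y(v)-v(G)/k$, which gives the inequality $\geq$.

Conversely, let $\Delta$ be a boundary. We choose $k\geq1$ and an affine open set $X^\circ$ containing the center of $v$ such that $k(K_X+\Delta)$ is principal on $X^\circ$. Then $k\pi_*^{-1}\Delta$ is the divisor of a section of $\cO_Y(-kK_Y)$ over $\pi^{-1}(X^\circ)$. Since $X$ is affine, the local equations of this divisor lie in $\fb_k$. This gives the inequality $\leq$.
\end{proof}

\subsection{Contraction and algebraization}

\begin{theorem}\label{thm:classical}
The following hold.
\begin{enumerate}
\item \textup{(\cite[\S3, Satz~8]{Gra62})} Let $C$ be a connected compact reduced curve in a complex manifold $V$, which is a local complete intersection with ample conormal bundle. Then there is a proper holomorphic map from $V$ onto a normal complex space which contracts $C$ to a point and is an isomorphism elsewhere.
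\item \textup{(\cite[Theorem~3.8]{Art69}, \cite[Corollary~1.6]{Art68})} Every normal isolated analytic singularity is isomorphic to a germ of an algebraic variety. Two analytic germs with isomorphic completions are isomorphic.
\item \textup{(\cite[Theorem~1.10]{Art69})} Let $S$ be the henselization of a variety at a closed point. Every solution in $\wh S$ of a finite system of polynomial equations over $S$ can be approximated to any order by solutions in $S$.
\end{enumerate}
\end{theorem}

\section{Structure of a linear recurrence}

\begin{notation}\label{not:P}
Let $d\geq3$ and $a_1,\ldots,a_{d-1}\geq2$ be integers. We set
\[
P(t):=t^d-\sum_{i=1}^{d-1}a_it^i+1,\qquad N:=\Z[t]/(P),\qquad M:=\Hom(N,\Z).
\]
Since $t$ is a unit of $N$, we can define $e_n:=t^n\in N$ for all $n\in\Z$. Let $I_n:=\{n,\ldots,n+d-1\}$. Then $(e_j)_{j\in I_n}$ is a basis of $N$ for every $n$.

For $m\in M_\R$, we write $m_n:=\langle m,e_n\rangle$. This identifies $M_\R$ with the space of real sequences satisfying
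\begin{equation}\label{eq:rec}
m_n+m_{n+d}=\sum_{i=1}^{d-1}a_im_{n+i}\qquad(n\in\Z).
\end{equation}
Since $P(0)>0>P(1)$, we can fix real roots $0<\mu<1<\lambda$ of $P$.
\end{notation}

\begin{lemma}\label{lem:roots}
In the setting of Notation~\ref{not:P}, the roots $\lambda$ and $\mu$ are simple, and every other complex root $z$ satisfies $\mu<|z|<\lambda$. Furthermore, all $d-1$ coefficients of
\[
Q(t):=\frac{P(t)}{(1-t/\lambda)(1-t/\mu)}
\]
are positive.
\end{lemma}

\begin{proof}
We write $P(t)=(1-t/\lambda)(1-\sum_{i=1}^{d-1}c_it^i)$. Comparing coefficients, we get $c_1=a_1-1/\lambda$ and $c_i=a_i+c_{i-1}/\lambda$ for $2\leq i\leq d-1$. Thus every $c_i$ is positive, and $\sum c_i\mu^i=1$. By the triangle inequality, $\mu$ is the only root in the disc $|z|\leq\mu$. It is simple because $\sum ic_i\mu^{i-1}>0$. The same argument for $t^dP(1/t)$ gives the assertion on $\lambda$. Finally, for $0\leq j\leq d-2$, the coefficient of $t^j$ in $Q$ is $\mu^{-j}(1-\sum_{i\leq j}c_i\mu^i)>0$.
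\end{proof}

\begin{notation}\label{not:plane}
Every $m\in M_\R$ has a unique decomposition
\[
m_n=\alpha(m)\lambda^n+\beta(m)\mu^n+\varepsilon_n
\]
such that $(\varepsilon_n)$ satisfies the linear recurrence with characteristic polynomial $Q$. The linear forms $\alpha$ and $\beta$ are linearly independent. We regard them as elements of $N_\R$, and set
\[
\Pi:=\R\alpha+\R\beta\subseteq N_\R,\qquad w_0:=(1+t)Q(t)\in N_\R.
\]
For $w\in N_\R$, let $\rk(w)$ be the dimension of the $\Q$-vector space $\langle M_\Q,w\rangle\subseteq\R$.
\end{notation}

\begin{proposition}\label{prop:growth}
In the setting of Notation~\ref{not:plane}, the following hold for $m\in M_\R$.
\begin{enumerate}
\item If $\alpha(m)>0$ and $\beta(m)>0$, then $m_n\to+\infty$ as $|n|\to\infty$. The convergence is uniform on compact sets of such $m$.
\item If $(m_n)_{n\in\Z}$ is bounded below, then $\langle m,w_0\rangle\geq0$.
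\item All coordinates of $w_0$ in the basis $(e_j)_{j\in I_0}$ are positive.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:roots}, we have $\lambda^{-n}m_n\to\alpha(m)$ as $n\to+\infty$ and $\mu^{-n}m_n\to\beta(m)$ as $n\to-\infty$, uniformly on compact sets. This gives Assertion (1). It also shows that $\alpha(m),\beta(m)\geq0$ if the sequence is bounded below. Assertion (2) then follows from
\[
\langle m,w_0\rangle=(1+\lambda)Q(\lambda)\,\alpha(m)+(1+\mu)Q(\mu)\,\beta(m).
\]
Assertion (3) follows from the positivity of the coefficients of $Q$.
\end{proof}

\begin{proposition}\label{prop:rank}
In the setting of Notation~\ref{not:plane}, assume that $P$ is irreducible over $\Q$, and let $K:=\Q[t]/(P)$. Then $\rk(w)\geq2$ for every non-zero $w\in\Pi$. If moreover $K$ has no subfields other than $\Q$ and $K$, then $\rk(w)\geq d-1$.
\end{proposition}

\begin{proof}
We identify $K$ with $M_\Q$ by sending $\xi$ to the sequence $\Tr_{K/\Q}(\xi t^n)$. Then $\alpha(\xi)=\xi(\lambda)$ and $\beta(\xi)=\xi(\mu)$. Let
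\[
K_0:=\{\eta\in K\mid \eta(\lambda)=\eta(\mu)\},
\]
which is a subfield not containing $t$. Write $w=c\alpha+c'\beta$. If two non-zero elements $\xi,\xi'\in K$ are orthogonal to $w$, then the vectors $(\xi(\lambda),\xi(\mu))$ and $(\xi'(\lambda),\xi'(\mu))$ are both orthogonal to $(c,c')\neq0$. Hence they are proportional, that is, $\xi'/\xi\in K_0$. Therefore,
\[
\rk(w)\geq d-[K_0:\Q]\geq d/2>1.
\]
Under the additional assumption we have $K_0=\Q$, which gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:exist}
For every $d\geq3$, the integers $a_i\geq2$ can be chosen so that $P$ is irreducible and $\Q[t]/(P)$ has no subfields other than $\Q$ and itself.
\end{lemma}

\begin{proof}
Take a monic irreducible polynomial $P_2\in\F_2[t]$ of degree $d$; its constant term is $1$. Take a monic irreducible polynomial $g\in\F_3[t]$ of degree $d-1$, and set $P_3:=(t+g(0)^{-1})g$. By the Chinese remainder theorem, we can choose $a_i\geq2$ such that $P$ reduces to $P_2$ and $P_3$. The Galois group of $P$ then contains a $d$-cycle and a $(d-1)$-cycle. Thus it is doubly transitive, and the stabilizer of a root is a maximal subgroup.
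\end{proof}

\section{Contraction of a cycle of rational curves}

In this section, we keep Notation~\ref{not:P}. Let $\sigma_n\subseteq N_\R$ be the cone spanned by $(e_j)_{j\in I_n}$.

\begin{lemma}\label{lem:fan}
For $n,n'\in\Z$, the cone $\sigma_n\cap\sigma_{n'}$ is spanned by $(e_j)_{j\in I_n\cap I_{n'}}$. In particular, the cones $\sigma_n$ and their faces form a regular fan.
\end{lemma}

\begin{proof}
Let $h\in M$ be defined by $h_j=1$ for $j\in I_n$. If $0<h_j\leq\cdots\leq h_{j+d-1}$, then \eqref{eq:rec} and $d\geq3$ give
\[
h_{j+d}\geq2h_{j+d-1}+2h_{j+1}-h_j>h_{j+d-1}.
\]
By induction, and by the same argument in the opposite direction, we have $h_j>1$ for all $j\notin I_n$.

Suppose that $\sum_{j\in I_n}x_je_j=\sum_{j\in I_{n'}}y_je_j$ with $x_j,y_j\geq0$. Applying $h$, we obtain $\sum x_j\geq\sum y_j$, with equality only if $y_j=0$ for all $j\notin I_n$. Exchanging $n$ and $n'$, we see that equality holds.
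\end{proof}

\begin{notation}\label{not:toric}
Let $Z$ be the complex toric manifold of this fan, with open torus $T$ and invariant divisors $D_j$ corresponding to $e_j$. The chart $U_n\simeq\C^d$ of $\sigma_n$ has coordinates $(z_j)_{j\in I_n}$, which depend on $n$, such that $D_j=\{z_j=0\}$. The character of $m\in M$ is $\chi^m=\prod_{j\in I_n}z_j^{m_j}$. We set
\[
C_n:=D_{n+1}\cap\cdots\cap D_{n+d-1}\simeq\PP^1,\qquad \wt C:=\bigcup_{n\in\Z}C_n.
\]
Then $\wt C$ is an infinite chain, and $\wt C\cap U_n$ is the union of the $z_n$-axis and the $z_{n+d-1}$-axis.

Let $\gamma$ be the automorphism of $Z$ induced by multiplication by $t^4$ on $N$, and let $\Gamma:=\langle\gamma\rangle$. Let $\omega$ be the meromorphic form which is equal to $\bigwedge_{j\in I_0}dz_j/z_j$ on $U_0$. Up to sign, it has the same expression on every $U_n$. It is $\Gamma$-invariant, since multiplication by $t^4$ has determinant $1$.
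\end{notation}

\begin{lemma}\label{lem:normal}
The chain $\wt C$ is a local complete intersection. The restriction of its conormal bundle to each $C_n$ is a direct sum of line bundles of positive degree, and $K_Z\cdot C_n>0$.
\end{lemma}

\begin{proof}
The relation $e_n+e_{n+d}=\sum a_ie_{n+i}$ gives
\[
D_n\cdot C_n=D_{n+d}\cdot C_n=1,\qquad D_{n+i}\cdot C_n=-a_i\quad(1\leq i\leq d-1).
\]
Hence $K_Z\cdot C_n=\sum a_i-2>0$. On the neighborhood $U_n\cup U_{n+1}$ of $C_n$, the reduced curve $\wt C$ is the complete intersection of the $d-1$ divisors
\[
D_{n+1}+D_{n+d},\qquad D_{n+i}\quad(2\leq i\leq d-2),\qquad D_{n+d-1}+D_n.
\]
Their degrees on $C_n$ are $1-a_1$, $-a_i$ and $1-a_{d-1}$, all of which are negative.
\end{proof}

\begin{lemma}\label{lem:proper}
There exists a $\Gamma$-invariant open neighborhood $\Omega\subseteq Z$ of $\wt C$ on which $\Gamma$ acts freely and properly discontinuously.
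\end{lemma}

\begin{proof}
The sequences $(\lambda^j)$ and $(\mu^j)$ belong to $M_\R$. Hence the expressions
\[
f_\lambda:=\prod_{j\in I_n}|z_j|^{\lambda^j},\qquad f_\mu:=\prod_{j\in I_n}|z_j|^{\mu^j}
\]
glue to continuous functions on $Z$, which vanish on $Z\setminus T$. They satisfy $f_\lambda\circ\gamma=f_\lambda^{\lambda^4}$ and $f_\mu\circ\gamma=f_\mu^{\mu^4}$. Thus
\[
\Omega:=\{f_\lambda<1\}\cap\{f_\mu<1\}
\]
is an invariant open set containing $\wt C$.

The positive function $\theta:=\log f_\lambda/\log f_\mu$ on $\Omega\cap T$ satisfies $\theta\circ\gamma=(\lambda/\mu)^4\theta$. Every point of $\Omega$ has an open neighborhood $W$ such that $\log\theta$ is bounded on $W\cap T$. This is clear for points of $T$. Near any other point, both $-\log f_\lambda$ and $-\log f_\mu$ are, up to bounded functions, positive linear combinations of those $-\log|z_j|$ for which $z_j$ vanishes at the point.

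For two such neighborhoods $W$ and $W'$, the open set $\gamma^i(W)\cap W'$ is disjoint from $T$ for $|i|\gg0$, and hence it is empty. Therefore the action is properly discontinuous. It is free because $\Gamma$ is torsion free.
\end{proof}

\begin{notation}\label{not:X}
Let $V:=\Omega/\Gamma$ and $C:=\wt C/\Gamma$. Then $C$ is a cycle of four smooth rational curves in the complex manifold $V$. Its conormal bundle is ample by Lemma~\ref{lem:normal}, so $C$ contracts to a normal isolated singularity by Theorem~\ref{thm:classical}~(1). By Theorem~\ref{thm:classical}~(2), this singularity is the germ at a point $x$ of a normal affine variety $X$ which is smooth outside $x$. We fix any such $(X,x)$.

The contraction is small and $K_V$ is relatively ample. Hence, over a neighborhood of $x$, it is the blow-up of the sheaf $\cO_X(kK_X)$ for a sufficiently divisible $k$. Let $\pi\colon Y\to X$ be the algebraic blow-up of this sheaf. It is a small projective resolution. We identify an analytic neighborhood of $\pi^{-1}(x)$ in $Y$ with a neighborhood of $C$ in $V$.

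Let $\cI\subseteq\cO_Y$ be the ideal of $C$, and let $\fb_k$ be the base ideal of $\cO_Y(-kK_Y)$. Since $X$ is affine, $\fb_k$ is trivial outside $C$.
\end{notation}

\begin{proposition}\label{prop:cohomology}
In the setting of Notation~\ref{not:X}, the following hold.
\begin{enumerate}
\item $H^1(Y,\cO_Y)\simeq H^1(C,\cO_C)\simeq\C$, and $H^i(Y,\cO_Y)=0$ for $i\geq2$.
\item There is a natural injection $H^1(Y,\cO_Y)\to H^2_x(\cO_X)$, which is bijective if $d\geq4$. In particular, $X$ is not Cohen--Macaulay and not of klt type.
\item The link of $x$ has fundamental group $\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r\geq1$, the restriction of $\cI^r/\cI^{r+1}=\Sym^r(\cI/\cI^2)$ to a component of $C$ is a sum of line bundles of positive degree. It has no $H^1$, and its sections take arbitrary values at the two nodes. By the normalization sequence, $H^1(C,\cI^r/\cI^{r+1})=0$. Assertion (1) now follows from the theorem on formal functions.

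Since $C$ has codimension $d-1$ in the smooth variety $Y$, we have $H^i_C(\cO_Y)=0$ for $i<d-1$. Thus the map
\[
H^1(Y,\cO_Y)\to H^1(Y\setminus C,\cO_Y)=H^1(X\setminus\{x\},\cO_X)\simeq H^2_x(\cO_X)
\]
is injective, and it is bijective if $d\geq4$. As $d\geq3$, the variety $X$ is not Cohen--Macaulay. Varieties of klt type have rational singularities \cite[Theorem~5.22]{KM98}, so we obtain Assertion (2).

The preimage in $Y$ of a small ball around $x$ deformation retracts onto $C$. Removing $C$, which has complex codimension at least two, does not change its fundamental group. This proves Assertion (3).
\end{proof}

\section{Positivity of log discrepancies}

In this section, we keep Notations~\ref{not:plane} and~\ref{not:X}. For a closed point $y\in C$, we choose a point of $\wt C$ above $y$ and a chart $U_n$ containing it. We regard its coordinates $z_j$ as elements of $\wh\cO_{Y,y}$, and put $z:=\prod_{j\in I_n}z_j$. Thus $\omega^{-k}$ is $z^k$ times a local generator of $\cO(-kK)$. For $m\in M_\R$ and $i\in\Z$, we define $m[i]\in M_\R$ by $m[i]_j:=m_{j+4i}$.

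\begin{lemma}\label{lem:theta}
Let $y\in C$ be a closed point and $k\geq1$.
\begin{enumerate}
\item We have $z^k\in\fb_k\wh\cO_{Y,y}$.
\item Let $m\in M$ satisfy $\alpha(m)>0$, $\beta(m)>0$ and $m_j\geq-k$ for all $j\in\Z$. Then the series
\[
\Theta_m:=\sum_{i\in\Z}\chi^{m[i]}z^k
\]
converges $\cI$-adically in $\wh\cO_{Y,y}$, and $\Theta_m\in\fb_k\wh\cO_{Y,y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of (2), each $\chi^{m[i]}\omega^{-k}$ is a holomorphic section of $\cO_Z(-kK_Z)$, and $\gamma$ permutes these sections. On any chart $U_l$, the coordinate $z_{l+1}$ vanishes on $\wt C$. Its exponent $m_{l+1+4i}+k$ in the $i$-th section tends to infinity with $|i|$ by Proposition~\ref{prop:growth}~(1). Hence the sum $\sum_i\chi^{m[i]}\omega^{-k}$ is locally finite on every infinitesimal neighborhood of $\wt C$.

Being $\Gamma$-invariant, this sum descends to the infinitesimal neighborhoods of $C$, where it is algebraic by GAGA. We obtain an element of
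\[
\varprojlim_r H^0\bigl(Y,\cO_Y(-kK_Y)\otimes\cO_Y/\cI^r\bigr).
\]
By the theorem on formal functions, it agrees modulo any given $\cI^r$ with an element of $H^0(Y,\cO_Y(-kK_Y))$. Thus $\Theta_m\in(\fb_k+\cI^r)\wh\cO_{Y,y}$ for all $r$, and Assertion (2) follows from Krull's intersection theorem. The same argument for the invariant section $\omega^{-k}$ gives Assertion (1).
\end{proof}

\begin{corollary}\label{cor:lc}
Let $k\geq1$, and let $G$ be a general member of a finite-dimensional subsystem of $|-kK_Y|$ with base ideal $\fb_k$. Then $(X,\pi_*G/k)$ is lc.
\end{corollary}

\begin{proof}
The divisor of $z$ has simple normal crossings, so $(Y,\fb_k^{1/k})$ is lc by Lemma~\ref{lem:theta}~(1). By Bertini's theorem on a log resolution of $\fb_k$, the pair $(Y,G/k)$ is lc. It is crepant to $(X,\pi_*G/k)$.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $v$ be a quasi-monomial valuation centered on $X$. Assume that its rational rank is smaller than $\rk(w)$ for every non-zero $w\in\Pi$. Then $A_X(v)>0$.
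\end{proposition}

\begin{proof}
If the center of $v$ is not $x$, then $v(\fb_k)=0$, and $A_X(v)=A_Y(v)>0$ by Lemma~\ref{lem:formula}. Hence we may assume that $v(\cI)>0$. Let $y\in C$ be a closed point in the closure of the center of $v$ on $Y$.

We first extend $v$ to $\wh\cO_{Y,y}$. It is monomial at the generic point of a stratum of a simple normal crossing divisor on a resolution of $Y$. We take the base change by the regular morphism $\Spec\wh\cO_{Y,y}\to Y$, and use the same weights at a generic point of the preimage of the stratum. This gives a quasi-monomial extension, again denoted by $v$, with the same value group and the same log discrepancy. Since the divisor of $z$ has simple normal crossings, we have
\begin{equation}\label{eq:snc}
A_Y(v)\geq v(z).
\end{equation}

We set $w:=\sum_{j\in I_n}v(z_j)e_j\in\sigma_n$, so that $v(\chi^m)=\langle m,w\rangle$ for $m\in M$. Since $z_{n+1}\in\cI\wh\cO_{Y,y}$, we have $w\neq0$. Moreover, $\rk(w)$ is at most the rational rank of $v$. By assumption, it follows that $w\notin\Pi$.

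\begin{claim}\label{cl:m}
There exists $m\in M$ with $\alpha(m)>0$ and $\beta(m)>0$ such that
\[
\delta:=\min_{i\in\Z}\,\langle m[i],w\rangle
\]
is negative and is attained for exactly one $i$.
\end{claim}

\noindent\emph{Proof of Claim~\ref{cl:m}.}
The linear forms $\alpha$, $\beta$ and $w$ on $M_\R$ are linearly independent. Hence there is a closed ball $B\subseteq M_\R$ of positive radius on which $\alpha>0$, $\beta>0$ and $w<0$. Since $w$ is a non-zero element of $\sigma_n$, Proposition~\ref{prop:growth}~(1) gives $i_0$ such that $\langle m[i],w\rangle>0$ for all $m\in B$ and $|i|>i_0$.

The linear forms $m\mapsto\langle m[i],w\rangle$ are pairwise distinct. Indeed, at the sequence $(\lambda^j)$ they take the values $\lambda^{4i}\sum_jv(z_j)\lambda^j$. Therefore $B$ contains a rational point at which the forms with $|i|\leq i_0$ take pairwise distinct values. A suitable positive multiple of this point has the required properties. \hfill$\blacksquare$

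\medskip
We take $m$ as in Claim~\ref{cl:m}. By Proposition~\ref{prop:growth}~(1), there is $k\geq1$ such that $m_j\geq-k$ for all $j$. The series $\Theta_m$ has a unique term of smallest valuation, and its tails lie in arbitrarily high powers of $\cI$. Since $v(\cI)>0$, Lemma~\ref{lem:theta}~(2) gives
\[
v(\fb_k)\leq v(\Theta_m)=\delta+kv(z).
\]
By Lemma~\ref{lem:formula} and \eqref{eq:snc}, we conclude that
\[
A_X(v)\geq A_Y(v)-v(z)-\frac{\delta}{k}\geq-\frac{\delta}{k}>0.\qedhere
\]
\end{proof}

Next, we bound log discrepancies from above. Let $y_0\in C$ be the image of the origin of $U_0$. For $w=\sum_{j\in I_0}x_je_j$, we write $|w|:=\sum x_j$. If all $x_j$ are positive, let $v_w$ be the monomial valuation on $\wh\cO_{Y,y_0}$ with $v_w(z_j)=x_j$. It does not change if the $z_j$ are replaced by algebraic coordinates which agree with them to sufficiently high order. Hence it is a quasi-monomial valuation on $Y$ with $A_Y(v_w)=|w|$. If $w\in N$, it is a positive integer multiple of $\ord_E$ for a prime divisor $E$ over $X$.

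\begin{proposition}\label{prop:upper}
Let $w$ be an interior point of $\sigma_0$, and let $c\geq0$ satisfy $w-cw_0\in\sigma_0$. Then
\[
0\leq A_X(v_w)\leq|w-cw_0|.
\]
In particular, $A_X(v_{w_0})=0$ and $\inf_EA_X(E)=0$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:lc}, the function $A_X$ is non-negative. Let $s$ be a non-zero section of $\cO_Y(-kK_Y)$. We pull it back to a neighborhood of $\wt C$, and expand it at the origin of $U_n$ as
\[
s=\sum_{m\in M}b_m\chi^m\omega^{-k}.
\]
The coefficients $b_m$ do not depend on $n$. Indeed, $C_n$ has arbitrarily small connected neighborhoods which are invariant under the maximal compact subgroup of $T$. The intersection of such a neighborhood with $T$ is a connected Reinhardt domain, and the expansions at the origins of $U_n$ and $U_{n+1}$ both coincide with the Laurent expansion on this domain.

Suppose that $b_m\neq0$. Since $s$ is holomorphic at the origin of every $U_n$, we have $m_j\geq-k$ for all $j\in\Z$. By Proposition~\ref{prop:growth}~(2),
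\[
\langle m,w\rangle\geq\langle m,w-cw_0\rangle\geq-k|w-cw_0|.
\]
Thus $v_w(\fb_k)\geq k|w|-k|w-cw_0|$ for all $k$, and the upper bound follows from Lemma~\ref{lem:formula}.

By Proposition~\ref{prop:growth}~(3), we may take $w=w_0$ and $c=1$, which gives $A_X(v_{w_0})=0$. Finally, let $0<\epsilon<1$. By Dirichlet's approximation theorem, there are an integer $q\geq1$ and $w\in N$ such that each coordinate of $w$ lies between $q-\epsilon$ and $q+\epsilon$ times that of $w_0$. Taking $c=q-\epsilon$, we obtain $A_X(v_w)\leq2\epsilon|w_0|$. Hence $\inf_EA_X(E)=0$.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:main}]\label{thm:main}
Let $d\geq3$, and choose $P$ as in Lemma~\ref{lem:exist}. Then the variety $X$ in Notation~\ref{not:X} satisfies \textup{(1)}--\textup{(4)} in Theorem~\ref{intro:main}.
\end{theorem}

\begin{proof}
Assertion (1) follows from Propositions~\ref{prop:rank} and~\ref{prop:positive}, and Assertion (2) from Proposition~\ref{prop:upper}. Assertions (3) and (4) follow from Corollary~\ref{cor:lc} and Proposition~\ref{prop:cohomology}.
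\end{proof}

\begin{corollary}[Corollary~\ref{intro:mult}]\label{cor:mult}
For $X$ as in Theorem~\ref{thm:main}, the right-hand side of \eqref{eq:val} is $\cO_X$, whereas $\cJ(X)\neq\cO_X$.
\end{corollary}

\begin{proof}
The right-hand side contains $1$ because $A_X(E)>0$ for all $E$. On the other hand, $\cJ(X)=\cJ(X,\Delta)$ for some boundary $\Delta$, and $(X,\Delta)$ is not klt.
\end{proof}

\begin{example}\label{ex:three}
Let $d=3$. The components of $C$ have normal bundle $\cO(-a_1)\oplus\cO(-a_2)$.
\begin{enumerate}
\item Let $(a_1,a_2)=(2,3)$. Then $P=t^3-3t^2-2t+1$ is irreducible, since $P(1)=-3$ and $P(-1)=-1$. A cubic field has no intermediate subfields, so Theorem~\ref{thm:main} applies.
\item Let $(a_1,a_2)=(2,2)$. Then $P=(t+1)(t^2-3t+1)$, and $w_0=e_0+2e_1+e_2$ is a lattice point. By Proposition~\ref{prop:upper}, the exceptional divisor $E$ of the corresponding weighted blow-up of $y_0$ satisfies $A_X(E)=0$. Thus the irreducibility of $P$ cannot be omitted.
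\end{enumerate}
\end{example}

\begin{remark}
We do not know whether a $d$-dimensional normal variety is of klt type if $A_X$ is positive on all quasi-monomial valuations of rational rank at most $d-1$.
\end{remark}

\section{An example with rational singularities}

\subsection{Algebraization of an involution}

\begin{lemma}\label{lem:involution}
Let $x$ be a closed point of a normal variety $X$, and let $\iota$ be an involution of the $\C$-algebra $\wh\cO_{X,x}$. Then there exist a normal affine variety $X_1$, an involution $\iota_1$ of $X_1$, and a fixed point $x_1$ such that $(\wh\cO_{X_1,x_1},\iota_1)\simeq(\wh\cO_{X,x},\iota)$.
\end{lemma}

\begin{proof}
We may assume that $X\subseteq\C^e$ is defined by a vector $f$ of polynomials and that $x=0$. The maximal ideal $\m$ of $\wh\cO_{X,x}$ has a minimal system of generators consisting of eigenvectors of $\iota$. Moreover, any two surjections $\C[[y]]\to\wh\cO_{X,x}$ differ by an automorphism of $\C[[y]]$. Hence there are a diagonal involution $\tau$ of $\C[[y]]$, a formal coordinate change $\Phi$, and a matrix $U$ over $\C[[y]]$ such that
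\begin{equation}\label{eq:inv}
f(\tau\Phi)=U\cdot f(\Phi)
\end{equation}
and $\tau$ induces $\iota$ on $\C[[y]]/(f(\Phi))\simeq\wh\cO_{X,x}$.

Let $S$ be the henselization of $\C[y]^\tau$ at the origin. Then $\C\langle y\rangle=S\otimes_{\C[y]^\tau}\C[y]$ is a finitely presented $S$-module on which $\tau$ acts $S$-linearly. In terms of a presentation, \eqref{eq:inv} becomes a finite system of polynomial equations over $S$. By Theorem~\ref{thm:classical}~(3), it has a solution $(\Phi',U')$ over $\C\langle y\rangle$ with $\Phi'\equiv\Phi$ modulo $(y)^2$.

The ideal $(f(\Phi'))$ is $\tau$-stable, and it is defined over an \'etale neighborhood of the origin in $\Spec\C[y]^\tau$. After shrinking, this gives $(X_1,x_1,\iota_1)$ and an identification $\wh\cO_{X_1,x_1}=\wh\cO_{X,x}$ under which $\iota_1$ and $\iota$ agree on $\m/\m^2$. The automorphism $u:=\iota_1\iota$ is therefore pro-unipotent, and has a unique pro-unipotent square root $u^{1/2}$. Since $\iota u\iota=u^{-1}$, we obtain $u^{1/2}\iota u^{-1/2}=u\iota=\iota_1$.
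\end{proof}

\subsection{Quotient by a reflection of the cycle}

\begin{notation}\label{not:four}
Let $d=4$ and $P=t^4-2t^3-2t^2-2t+1$. Its roots satisfy $t+t^{-1}=1\pm\sqrt5$. Thus they are $\lambda$, $\mu=\lambda^{-1}$, and two non-real conjugate numbers with irrational sum. As $P$ has no rational root, it is irreducible.

Since $P$ is palindromic, $e_n\mapsto e_{-n}$ defines an involution of $N$, which preserves the fan. The induced involution $\iota$ of $Z$ exchanges $f_\lambda$ and $f_\mu$, and satisfies $\iota\gamma\iota=\gamma^{-1}$. Hence it acts on $V$ and on the contraction of $C$.
\end{notation}

\begin{lemma}\label{lem:action}
In the setting of Notation~\ref{not:four}, the involution $\iota$ acts by $-1$ on $H^2_x(\cO_X)$, and its fixed locus in $V$ contains no divisor.
\end{lemma}

\begin{proof}
The involution reverses the cycle $C$, so it acts by $-1$ on $H^1(C,\cO_C)\simeq H^1(C,\C)$. The first assertion follows from Proposition~\ref{prop:cohomology}.

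For the second, it suffices to show that no $\gamma^i\iota$ fixes a divisor of $Z$ pointwise. On $N_\Q$, this element acts by the involution $\xi(t)\mapsto t^{4i}\xi(t^{-1})$. It anticommutes with multiplication by $t-t^{-1}$, which is invertible, so both of its eigenspaces have dimension two. Hence its fixed locus in $T$ has codimension two. If it preserves $D_j$, then it acts non-trivially on $N/\Z e_j$, and therefore on $D_j$.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:rational}]\label{thm:rational}
In the setting of Notation~\ref{not:four}, the variety $X$ can be chosen with an algebraic involution $\iota$ such that $X':=X/\iota$ has rational singularities, is not of klt type, and satisfies $A_{X'}(E')>0$ for every prime divisor $E'$ over $X'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:involution} and Theorem~\ref{thm:classical}~(2), we can choose $X$ in Notation~\ref{not:X} with an algebraic involution fixing $x$ which is formally conjugate to that of Notation~\ref{not:four}. We again denote it by $\iota$. The action on $H^2_x(\cO_X)$ and the dimension of the fixed locus at $x$ depend only on the completion. By Lemma~\ref{lem:action}, the involution acts by $-1$ on $H^2_x(\cO_X)$, and after shrinking $X$ the quotient map $\rho\colon X\to X'$ is \'etale in codimension one.

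The involution lifts to $Y$, which is the blow-up of $\cO_X(kK_X)$. The variety $Y/\iota$ has quotient singularities, and for $i\geq1$ we have
\[
H^i(Y/\iota,\cO_{Y/\iota})=H^i(Y,\cO_Y)^\iota=0
\]
by Proposition~\ref{prop:cohomology}. Hence $X'$ has rational singularities. If $(X',\Delta')$ were klt, then $(X,\rho^*\Delta')$ would be klt by \cite[Proposition~5.20]{KM98}, contrary to Proposition~\ref{prop:cohomology}~(2).

Finally, let $E'$ be a prime divisor over $X'$, and let $E$ be a prime divisor over $X$ lying above it. By Propositions~\ref{prop:rank} and~\ref{prop:positive}, we have $A_X(E)>0$. By Lemma~\ref{lem:formula}, there is $k$ such that $\ord_E(\fb_k)<kA_Y(E)$. We take a general $G$ as in Corollary~\ref{cor:lc} and set $\Delta:=\pi_*G/k$. Then $(X,\Delta)$ is lc and $A_{X,\Delta}(E)>0$. The invariant boundary $(\Delta+\iota^*\Delta)/2$ is equal to $\rho^*\Delta'$ for a boundary $\Delta'$ on $X'$. By the ramification formula, $A_{X',\Delta'}(E')$ is a positive multiple of
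\[
A_{X,\rho^*\Delta'}(E)=\tfrac12A_{X,\Delta}(E)+\tfrac12A_{X,\iota^*\Delta}(E)>0.
\]
Therefore $A_{X'}(E')>0$.
\end{proof}

\begin{thebibliography}{BdFFU15}

\bibitem[Art68]{Art68} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. \textbf{5} (1968), 277--291.

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{36} (1969), 23--58.

\bibitem[BdFF12]{BdFF12} S.~Boucksom, T.~de Fernex, and C.~Favre, \emph{The volume of an isolated singularity}, Duke Math. J. \textbf{161} (2012), 1455--1520.

\bibitem[BdFFU15]{BdFFU15} S.~Boucksom, T.~de Fernex, C.~Favre, and S.~Urbinati, \emph{Valuation spaces and multiplier ideals on singular varieties}, Recent advances in algebraic geometry, London Math. Soc. Lecture Note Ser., vol.~417, Cambridge Univ. Press, 2015, pp.~29--51.

\bibitem[CJKL26]{CJKL26} S.~Choi, S.~Jang, D.~Kim, and D.-W.~Lee, \emph{A valuative approach to the anticanonical minimal model program}, Adv. Math. \textbf{505} (2026), 111307.

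\bibitem[CP16]{CP16} S.~Choi and J.~Park, \emph{Potentially non-klt locus and its applications}, Math. Ann. \textbf{366} (2016), 141--166.

\bibitem[dFH09]{dFH09} T.~de Fernex and C.~D.~Hacon, \emph{Singularities on normal varieties}, Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[Gra62]{Gra62} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[Has20]{Has20} K.~Hashizume, \emph{A class of singularity of arbitrary pairs and log canonicalizations}, Asian J. Math. \textbf{24} (2020).

\bibitem[Hir73]{Hir73} F.~Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. (2) \textbf{19} (1973), 183--281.

\bibitem[Ish17]{Ish17} M.~Ishida, \emph{Cusp singularities and quasi-polyhedral sets}, Adv. Stud. Pure Math., vol.~75, Math. Soc. Japan, 2017.

\bibitem[JM12]{JM12} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

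\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, Cambridge Univ. Press, 1998.

\bibitem[Tsu83]{Tsu83} H.~Tsuchihashi, \emph{Higher dimensional analogues of periodic continued fractions and cusp singularities}, Tohoku Math. J. (2) \textbf{35} (1983), 607--639.

\bibitem[Urb12]{Urb12} S.~Urbinati, \emph{Discrepancies of non-$\Q$-Gorenstein varieties}, Michigan Math. J. \textbf{61} (2012), 265--277.

\bibitem[Xu20]{Xu20} C.~Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. (2) \textbf{191} (2020), 1003--1030.

\bibitem[Zha14]{Zha14} Y.~Zhang, \emph{On the volume of isolated singularities}, Compos. Math. \textbf{150} (2014), 1413--1424.

\end{thebibliography}

\end{document}
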